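\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathsf{D}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tah}{th}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}

\title[Stokes waves with constant vorticity: a short proof]{A short proof of the modulational stability criterion for finite-depth Stokes waves with constant vorticity}
\author{Claude}
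\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan and Sun recently described the four Bloch eigenvalues near the origin for small Stokes waves with constant vorticity in finite depth, confirming a criterion predicted by Thomas, Kharif and Manna. We give a short proof of their theorem, with sharper remainders and with all computations done by hand. The eigenvalue problem is written as one scalar equation and reduced to three Fourier modes. Symmetry makes the resulting determinant divisible by the fourth power of the Floquet exponent, and the stability index is read off from the three entries below the diagonal. The proof uses neither generalized eigenvectors, nor Kato's transformation, nor the third order of the Stokes expansion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns long-wave perturbations of periodic gravity waves on a two-dimensional flow of constant vorticity $\gamma$ over a flat bed. We use the formulation of Fan and Sun \cite{FS}. The depth and the wave speed are scaled to one, and $\alpha>0$ is the inverse square of the Froude number. The fluid occupies $-1<y<\eta$ and has velocity $(\p_x\Phi-\gamma y,\p_y\Phi)$ with $\Phi$ harmonic. In the frame of the wave, $\eta$ and $\varphi=\Phi|_{y=\eta}$ obey
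\begin{equation}\label{ww}
\left\{
\begin{aligned}
\p_t\eta&=(1+\gamma\eta)\eta_x+G[\eta]\varphi,\\
\p_t\varphi&=(1+\gamma\eta)\varphi_x-\frac{\varphi_x^2}{2}+\frac{(G[\eta]\varphi+\eta_x\varphi_x)^2}{2(1+\eta_x^2)}-\alpha\eta-\gamma H[\eta]\varphi+\mathrm{const},
\end{aligned}
\right.
\end{equation}
where $G[\eta]$ is the Dirichlet--Neumann operator and $H[\eta]\varphi=\int_{-1}^\eta\p_x\Phi\,dy$.

For a wave with wave number $k$, we rescale $x$ so that the period is $2\pi$. Given a Floquet exponent $\xi$, put $\D=k(-\ii\p_x+\xi)$. The \emph{extension} of a periodic function $f$ is the periodic solution of
\begin{equation}\label{ext}
\p_y^2\Phi-\D^2\Phi=0\quad\text{in }-1<y<\eta,\qquad \Phi|_{y=\eta}=f,\qquad \p_y\Phi|_{y=-1}=0.
\end{equation}
The Bloch versions of $H$ and $G$ are then
\begin{equation}\label{HG}
H_\xi[\eta]f=\ii\int_{-1}^{\eta}\D\Phi\,dy,\qquad
G_\xi[\eta]f=(\p_y\Phi-\ii k\eta_x\D\Phi)|_{y=\eta}=-\ii\D H_\xi[\eta]f.
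\end{equation}

Let $\Phi$ be the extension of $\varphi$ at $\xi=0$, and set
\[
(v,Z)=(k\p_x\Phi,\p_y\Phi)|_{y=\eta},\qquad d=1-v+\gamma\eta,\qquad w=\alpha-kd\,Z_x.
\]
A Stokes wave is a periodic stationary solution of \eqref{ww}. With the Bernoulli constant chosen as in \cite{FS}, it is a solution of
\begin{equation}\label{steady}
Z=-kd\,\eta_x,\qquad d^2+Z^2+2\alpha\eta=1.
\end{equation}
Suppose that $\kappa>0$ satisfies
\begin{equation}\label{disp}
\alpha+\gamma=\frac{\kappa}{\tah\kappa},
\end{equation}
and write $S=\sh\kappa$, $C=\ch\kappa$. There is an analytic family $(k,\eta,\varphi)=(k_\vep,\eta_\vep,\varphi_\vep)$ of solutions of \eqref{steady}, with $\eta_\vep$ even and $\varphi_\vep$ odd, such that
\begin{equation}\label{branch}
\begin{gathered}
(\eta_\vep,\varphi_\vep)=\vep(S\cos x,C\sin x)+O(\vep^2),\qquad k_\vep=\kappa+O(\vep^2),\\
(\eta_{-\vep},\varphi_{-\vep})(x)=(\eta_\vep,\varphi_\vep)(x+\pi),\qquad k_{-\vep}=k_\vep.
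\end{gathered}
\end{equation}
This standard fact is recalled in Appendix~\ref{app-waves}. In the good unknown, the linearization of \eqref{ww} at this wave has the Bloch operators
\begin{equation}\label{L}
L_\xi^\vep=\begin{pmatrix}\ii\D\circ d&G_\xi[\eta]\\-w&\ii d\,\D-\gamma H_\xi[\eta]\end{pmatrix},
\end{equation}
acting on $L^2\times H^{1/2}$ with domain $H^1\times H^{3/2}$.

\subsection{Main result}
Put
\[
\sigma=\tah\kappa,\qquad r=\frac{\alpha\sigma}{\kappa}>0,\qquad \theta=\frac{\kappa}{SC}\in(0,1),
\]
so that \eqref{disp} reads $\gamma\sigma=\kappa(1-r)$. Define
\begin{equation}\label{constants}
\nu_*=\frac{r+\theta}{1+r},\qquad
\delta_*=\frac{(\nu_*-\theta)^2+\theta^2S^2}{\kappa(1+r)},\qquad
q_*=\nu_*^2-\gamma\nu_*-\alpha.
\end{equation}
Clearly $0<\nu_*<1$ and $\delta_*>0$. Also $q_*<0$, because the convex function $\nu^2-\gamma\nu-\alpha$ is negative at $\nu=0$ and at $\nu=1$. The stability index is
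\begin{equation}\label{index}
\cC_*=-\frac{\kappa^3C^2}{4r(1+r)\sigma^2}\Big(U+\frac{2\sigma^2VW}{q_*}\Big),
\end{equation}
where
\begin{equation}\label{UVW}
\begin{aligned}
U&=r(r^2+r+1)^2+r(2r^3-3r^2-6r-5)\sigma^2+(4r^2+7r+2)\sigma^4-2\sigma^6,\\
V&=r(1+r)+(\nu_*-\gamma)(r^2-\sigma^2),\\
W&=r(1+r)+\nu_*(1-\sigma^2).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm-main}
Assume that $\alpha>0$, $\kappa>0$ and $\gamma\in\mR$ satisfy \eqref{disp}. There are $\vep_0,\xi_0,\rho_0>0$ with the following property. For $|\vep|\le\vep_0$ and $|\xi|\le\xi_0$, the spectrum of $L_\xi^\vep$ in the disc $|\lambda|<\rho_0$, listed with algebraic multiplicity, is given by the four eigenvalues
\begin{equation}\label{eigs}
\lambda_1^\pm=\ii\kappa\xi\Big(c_*\pm\frac12\sqrt{\Delta}\Big),\qquad \lambda_2^\pm=\ii\kappa\xi\,\widetilde X_2^\pm .
\end{equation}
In particular, all four vanish at $\xi=0$. Here $c_*$, $\Delta$, $\widetilde X_2^\pm$ are real-valued analytic functions of $(\vep^2,\xi^2)$, and
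\begin{equation}\label{expansions}
\begin{aligned}
c_*&=1-\nu_*+O(\vep^2+\xi^2),\\
\widetilde X_2^\pm&=1-\frac\gamma2\pm\frac12\sqrt{\gamma^2+4\alpha}+O(\vep^2+\xi^2),\\
\Delta&=4\delta_*\big(\delta_*\kappa^2\xi^2+\cC_*\vep^2\big)+O\big((\vep^2+\xi^2)^2\big).
\end{aligned}
\end{equation}
Moreover:
\begin{itemize}
\item If $\cC_*>0$, the four eigenvalues lie on $\ii\mR$ for all these $\vep$ and $\xi$.
\item If $\cC_*<0$ and $0<|\vep|\le\vep_0$, then $\Delta(\vep,\cdot)$ has exactly one zero $\xi_*(\vep)$ in $(0,\xi_0)$, and
\[
\xi_*(\vep)=\frac{\sqrt{-\cC_*}}{\kappa\sqrt{\delta_*}}\,|\vep|+O(|\vep|^3).
\]
For $0<|\xi|<\xi_*(\vep)$, the eigenvalues $\lambda_2^\pm$ lie on $\ii\mR$ and $\operatorname{Re}\lambda_1^+=-\operatorname{Re}\lambda_1^-\ne0$. For $\xi_*(\vep)\le|\xi|\le\xi_0$, all four lie on $\ii\mR$.
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{FS}, with the remainders in $\widetilde X_2^\pm$, $\Delta$ and $\xi_*$ improved by one power of $\vep$. Formula \eqref{index} is the closed form of the index given in \cite[Section 6.1]{FS}; see Appendix~\ref{app-index}. Up to normalization, $U$, $V$, $W$ are the three quantities that make up the cubic coefficient in the nonlinear Schr\"odinger equation of \cite{TKM}. Below, each of them appears as a single matrix entry.
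\end{remark}

\subsection{Background on modulational stability}
The sideband instability of Stokes waves was discovered by Benjamin and Feir \cite{BF}. For irrotational flow it was proved by Bridges and Mielke \cite{BM} in finite depth, and by Nguyen and Strauss \cite{NS}, through a Lyapunov--Schmidt reduction, in infinite depth. Hur and Yang \cite{HY} gave a proof based on a periodic Evans function. Berti, Maspero and Ventura \cite{BMV1,BMV2} described all four small eigenvalues by combining Kato's similarity transformation with a block decoupling. Sun and Wahl\'en \cite{SW} shortened that reduction by starting from the exact generalized kernel at $\xi=0$.

For constant vorticity, the criterion was derived formally by Thomas, Kharif and Manna \cite{TKM}. We know of three rigorous treatments in finite depth. Fan and Sun \cite{FS} construct Jordan chains of $L_0^\vep$ and of its adjoint, continue both in $\xi$, and reduce a $4\times4$ matrix to block triangular form. Chen and Nguyen \cite{CN} pass to canonical and conformal variables, expand Kato's $4\times4$ matrix with computer algebra, and factor its rescaled characteristic polynomial. They also determine the sign of the index for all depths and vorticities. Hsiao, Hur and Yang \cite{HHY}, building on Hsiao's thesis, prove the instability by a center-manifold reduction and an Evans function. All three works use the $\vep^2$ correction to the dispersion relation, which comes from the third order of the Stokes expansion.

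\subsection{Main contribution and strategy of proof}
The contribution of this paper is the proof, which has three steps.

First, the second row of \eqref{L} can be solved for the elevation. This leaves a scalar equation, which we reduce to a $3\times3$ matrix $M$ on the fixed Fourier modes $-1,0,1$.

Second, at $\lambda=\xi=0$ the scalar equation has the solutions $1$ and $v$. They come from adding a constant to the potential and from translating the wave. Both are even, so $M$ then vanishes on even vectors. Together with the reflection $x\mapsto-x$, this shows that $\det M$ is divisible by $\xi^4$ when $\lambda$ is proportional to $\xi$. This observation takes the place of the Jordan chains, the dual bases and their continuation.

Third, the same fact gives $M_{1,1}=-M_{1,-1}$ at $\lambda=\xi=0$. At order $\vep^2$, a direct computation of $M_{1,1}$ would involve the correction to the wave number, the mean level, and the coupling to the second mode. None of these enters $M_{1,-1}$, since raising the frequency by two at order $\vep^2$ leaves no room for them. The calculation thus reduces to multiplying a few quadratic polynomials in one variable.

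Several ingredients have precedents. The elimination of the elevation is used for irrotational waves, in conformal variables, by He, Cao and Xiao \cite{HCX}. In the study \cite{Ac} of compressible waves in deep water, the translation mode is used to extract an exact quadratic factor from a reduced determinant. Weierstrass preparation is applied to Stokes waves in \cite{HY}, and our last step parallels the factorization in \cite{CN}. Testing the Dirichlet--Neumann operator on explicit harmonic functions is the device of Craig and Sulem \cite{CS}. Keeping only the highest harmonic at each order is central to the work of Berti, Corsi, Maspero and Ventura \cite{BCMV} on high-frequency instabilities. Finally, the relation between $M_{1,1}$ and $M_{1,-1}$ is an analogue of the Hugenholtz--Pines identity \cite{HP} for the Bose gas. No result of these papers, or of \cite{FS}, is used in the proof.

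\subsection{Notation}
The symbols $\sh$, $\ch$, $\tah$ stand for $\sinh$, $\cosh$, $\tanh$. Function spaces are over $\mathbb T=\mR/2\pi\mathbb Z$ unless another domain is shown. We put $e_j=e^{\ii jx}$ and $\ang{f,g}=\frac1{2\pi}\int_{\mathbb T}\bar fg\,dx$. The entries of an operator $A$ are $A_{j,\ell}=\ang{e_j,Ae_\ell}$. The index $\vep$ on the wave is omitted. We also set
\[
\mu=k\xi,\qquad b=\kappa(1+r),\qquad s_*=1-\nu_*,
\]
and use $(\mu,\vep)$ as the small real parameters, so that $\D=-\ii k\p_x+\mu$.

\section{Spectral preliminaries}

\subsection{The scalar equation}
Let $T=-\ii H_\xi[\eta]$. By \eqref{HG}, $Tf=\int_{-1}^\eta\D\Phi\,dy$ and $G_\xi[\eta]=\D T$. The operator $T:H^{3/2}\to H^1$ and the functions $d,w\in C^1$ depend analytically on $(\mu,\vep)$; see Appendix~\ref{app-waves}. All the values of $T$ that we need come from two exact identities.

\begin{lemma}
For $j\in\mathbb Z$ and $m=jk+\mu$,
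\begin{equation}\label{Texact}
T\big(e_j\ch(m(1+\eta))\big)=e_j\sh(m(1+\eta)).
\end{equation}
At $\mu=0$ we have $T1=0$ and
\begin{equation}\label{Tv}
Tv=d\,\D\eta.
\end{equation}
\end{lemma}

\begin{proof}
The function on which $T$ acts in \eqref{Texact} has the extension $e_j\ch(m(1+y))$. Integrating in $y$ gives \eqref{Texact}, and the case $j=\mu=0$ is $T1=0$. If $\mu=0$ and $\Phi$ is the extension of $\varphi$, then $k\p_x\Phi=\ii\D\Phi$ is the extension of $v$. Hence $Tv=\ii\int_{-1}^\eta\p_y^2\Phi\,dy=\ii Z$, which equals $d\,\D\eta$ by \eqref{steady}.
\end{proof}

We look for eigenvalues of the form $\lambda=\ii\mu s$ with $s\in\mathbb C$. Since $w=\alpha+O(\vep)$ does not vanish, we may define
\begin{equation}\label{P}
P(s,\mu,\vep)=\alpha\,(\D\circ d-\mu s)\,\frac1w\,(d\,\D-\gamma T-\mu s)-\alpha\,\D T\;:\;H^2\to L^2.
\end{equation}

\begin{lemma}\label{lem-P}
\textnormal{(1)} If $\ker P(s,\mu,\vep)\neq\{0\}$, then $\ii\mu s$ is an eigenvalue of $L_\xi^\vep$.

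\textnormal{(2)} At $\mu=0$ we have $P1=Pv=0$.
\end{lemma}

\begin{proof}
For $\phi\in H^2$, put $\zeta=\ii w^{-1}(d\,\D-\gamma T-\mu s)\phi\in H^1$. Then $(L_\xi^\vep-\ii\mu s)(\zeta,\phi)^t=(-\alpha^{-1}P\phi,0)^t$, which proves (1).

Let $\mu=0$. Then $P1=0$ because $\D1=T1=0$. Differentiating the second equation of \eqref{steady} and using the first, we get $d\,d_x+w\eta_x=0$. By \eqref{Tv} and $v-\gamma\eta=1-d$,
\[
(d\,\D-\gamma T)v=d\,\D(1-d)=w\,\D\eta .
\]
Therefore $Pv=\alpha\D(d\,\D\eta-Tv)=0$.
\end{proof}

\subsection{Study of the flat state}
At $\vep=0$ we have $d=1$, $w=\alpha$ and $T=\tah\D$. Thus $Pe_j=p(\mu s,j\kappa+\mu)e_j$, where
\[
p(\omega,m)=(m-\omega)^2-\gamma(m-\omega)\tah m-\alpha m\tah m=p(-\omega,-m).
\]
The function $m/\tah m$ has a positive derivative for $m>0$. By \eqref{disp}, it follows that
\begin{equation}\label{nonres}
p(0,m)=m\big(m-(\alpha+\gamma)\tah m\big)\quad\text{has no real zeros other than }0,\pm\kappa.
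\end{equation}

\begin{lemma}\label{lem-flat}
Let $q(s)=(1-s)^2-\gamma(1-s)-\alpha$, so that $q(s_*)=q_*$. As $\mu\to0$,
\begin{gather*}
p(\mu s,\mu)=q(s)\mu^2+O(\mu^4),\qquad p(\mu s,\kappa+\mu)=b(s_*-s)\mu+O(\mu^2),\\
p(\mu s_*,\kappa+\mu)=b\delta_*\mu^2+O(\mu^3).
\end{gather*}
\end{lemma}

\begin{proof}
The first formula is immediate. For the others, put $\nu=1-s$ and multiply $p(\mu s,\kappa+\mu)$ by $\sigma/\tah(\kappa+\mu)=1-\theta\mu/\kappa+\mu^2/S^2+O(\mu^3)$. Up to $O(\mu^3)$, the product is
\[
(\kappa+\nu\mu)^2\Big(1-\frac{\theta\mu}{\kappa}+\frac{\mu^2}{S^2}\Big)-\kappa(1-r)(\kappa+\nu\mu)-\kappa r(\kappa+\mu).
\]
Since $\kappa^2/S^2=\theta^2(1+S^2)$, this equals $b(\nu-\nu_*)\mu+\big((\nu-\theta)^2+\theta^2S^2\big)\mu^2+O(\mu^3)$.
\end{proof}

\begin{lemma}\label{lem-count}
There is $\rho_0>0$ such that, for small $(\vep,\xi)$, the spectrum of $L_\xi^\vep$ in $|\lambda|<\rho_0$ consists of four eigenvalues, counted with algebraic multiplicity. As an unordered quadruple, they depend continuously on $(\vep,\xi)$.
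\end{lemma}

\begin{proof}
On the mode $e_j$, the operator $L_0^0$ is a $2\times2$ matrix $L_j$ with $\det(L_j-\ii\omega)=-p(\omega,j\kappa)$. In the norm of $L^2\times H^{1/2}$ we have $L_j=\ii j\kappa\,\mathrm{Id}+O(|j|^{1/2})$ as $|j|\to\infty$. So $L_0^0$ is closed on $H^1\times H^{3/2}$ and has compact resolvent. By \eqref{nonres}, $p(\omega,0)=\omega^2$ and $p(\omega,\pm\kappa)=\omega(\omega\mp b)$, its eigenvalue $0$ has algebraic multiplicity four.

The map $(\vep,\xi)\mapsto L_\xi^\vep$ is norm continuous from the common domain to $L^2\times H^{1/2}$. Under such perturbations, an isolated finite system of eigenvalues keeps its total multiplicity and varies continuously \cite[Chapter IV, \S\S3.4--3.5]{Kato}.
\end{proof}

\section{Reduction to three Fourier modes}

From now on, $s$ ranges over a fixed open disc centered at $0$ that contains $s_*$ and the two roots of $q$. Let $\Pi$ be the orthogonal projection onto $\Span\{e_{-1},e_0,e_1\}$, and let $Q=\mathrm{Id}-\Pi$. At $\mu=\vep=0$, the operator $QPQ:QH^2\to QL^2$ is invertible, by \eqref{nonres} and $p(0,m)\sim m^2$. It remains invertible for small $(\mu,\vep)$. The Schur complement
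\begin{equation}\label{M}
M(s,\mu,\vep)=\Pi P\Pi-\Pi PQ\,(QPQ)^{-1}QP\Pi
\end{equation}
is therefore an analytic $3\times3$ matrix. Solving $QP\phi=0$ for $Q\phi$ shows that $\Pi$ maps $\ker P$ bijectively onto $\ker M$.

\begin{lemma}\label{lem-sym}
The entries of $M$ are real for real $s$, and
\begin{gather}
M_{j,\ell}(s,-\mu,\vep)=M_{-j,-\ell}(s,\mu,\vep),\label{reflect}\\
M_{j,\ell}(s,\mu,-\vep)=(-1)^{j-\ell}M_{j,\ell}(s,\mu,\vep),\label{shift}\\
Me_0=M(e_1+e_{-1})=0\quad\text{at }\mu=0.\label{kernel}
\end{gather}
\end{lemma}

\begin{proof}
The functions $\eta,d,w$ are real and even. Hence the map $f(x)\mapsto\overline{f(-x)}$, which conjugates Fourier coefficients, commutes with $\D$, $T$, $d$, $w$, and so with $P$ for real $s$. The substitution $(x,\mu)\mapsto(-x,-\mu)$ changes the sign of each of $\D$, $T$ and $\mu s$, and so leaves $P$ unchanged. By \eqref{branch}, $P$ is also unchanged under $(x,\vep)\mapsto(x+\pi,-\vep)$. These three symmetries commute with $\Pi$, and thus pass to $M$. This proves all the claims except \eqref{kernel}.

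At $\mu=0$, Lemma~\ref{lem-P}(2) gives $Me_0=M\Pi v=0$. The function $v=\vep\kappa C\cos x+O(\vep^2)$ is even, so \eqref{kernel} follows for small $\vep\ne0$. It holds at $\vep=0$ by continuity.
\end{proof}

We now separate the even vectors from the odd one. Put
\[
u_1=\frac{e_1+e_{-1}}{\sqrt2\,\mu},\qquad u_2=\frac{e_0}{\mu},\qquad u_3=\frac{e_1-e_{-1}}{\sqrt2},\qquad N_{j\ell}=\ang{u_j,Mu_\ell}.
\]

\begin{proposition}\label{prop-F}
The matrix $N$ extends analytically to $\mu=0$. Its determinant
\[
F(s,\mu,\vep)=\det N=\mu^{-4}\det M
\]
is an analytic function of $(s,\mu^2,\vep^2)$, real for real $s$. If $\mu\ne0$ and $F(s,\mu,\vep)=0$, then $\ii\mu s$ is an eigenvalue of $L_\xi^\vep$. Moreover, at $\mu=0$,
\begin{equation}\label{Nentries}
N_{33}=-2M_{1,-1},\qquad N_{32}=\sqrt2\,\p_\mu M_{1,0},\qquad N_{23}=-\sqrt2\,\p_\mu M_{0,-1}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{reflect}, an entry of $M$ between an even and an odd vector is odd in $\mu$, hence divisible by $\mu$. An entry between two even vectors is even in $\mu$. It vanishes at $\mu=0$ by \eqref{kernel}, hence is divisible by $\mu^2$. Thus $N$ is analytic. By Lemma~\ref{lem-sym}, $\det M$ is even in $\mu$, even in $\vep$, and real for real $s$. The assertion about eigenvalues follows from Lemma~\ref{lem-P}(1).

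At $\mu=0$, \eqref{reflect} gives the last two formulas of \eqref{Nentries}, as well as $N_{33}=M_{1,1}-M_{1,-1}$. Finally, $M_{1,1}=-M_{1,-1}$ by \eqref{kernel}.
\end{proof}

\section{Analysis of the reduced matrix}

This section computes the three entries in \eqref{Nentries}. Put
\[
a=\tfrac12\vep\kappa C,\qquad z=ae^{\ii x},\qquad R=r^2+r+1.
\]

\begin{proposition}\label{prop-entries}
At $s=s_*$ and $\mu=0$,
\[
M_{1,-1}=\frac{\kappa^2a^2}{2r\sigma^2}\,U+O(\vep^3),\qquad
\p_\mu M_{1,0}=-\frac{\kappa a}{r}\,V+O(\vep^2),\qquad
\p_\mu M_{0,-1}=\kappa a\,W+O(\vep^2).
\]
\end{proposition}

\subsection{Leading harmonics of the wave}
In this subsection $\mu=0$. Say that a family of functions $f=f^0+\vep f^1+\vep^2f^2+O(\vep^3)$ has \emph{type $j$} if
\[
f^0\in\Span\{e_j\},\qquad f^1\in\Span\{e_{j-1},e_{j+1}\}.
\]
Its \emph{leading part} is obtained by keeping only the mode $j+n$ of $\vep^nf^n$, for $n=0,1,2$. This is $e_j$ times a polynomial in $z$ of degree at most two. We write $\simeq$ for equality of leading parts. In the formulas below, the type is $-1$ when a factor $e_{-1}$ is displayed, and $0$ otherwise. There are two rules.
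\begin{itemize}
\item Products and analytic functions of families of type $0$ have type $0$. Their leading parts are computed from the given leading parts, modulo $z^3$.
\item The operators $\D$ and $T$ preserve each type and the relation $\simeq$.
\end{itemize}
Both rules hold because terms of order $\vep^0$ do not shift Fourier modes, while terms of order $\vep^1$ shift them by $\pm1$. For $T$, this is seen by expanding \eqref{Texact} to first order in $\vep$.

By \eqref{branch}, $k\simeq\kappa$, and $\eta$ has type $0$ with
\[
\kappa\eta\simeq\sigma(z+\beta z^2)
\]
for some number $\beta$. Define the functions $\hat w$ and $\tau$ by $\hat w=\sigma w/\kappa$ and $Te_{-1}=-\sigma\tau e_{-1}$.

\begin{lemma}\label{lem-leading}
We have $2\sigma^2\beta=R+(r-2)\sigma^2$, and
\begin{align*}
d^2&\simeq1-2rz+(\sigma^2-2r\beta)z^2,& d&\simeq1-rz+\tfrac12(\sigma^2-r^2-2r\beta)z^2,\\
v&\simeq z+\tfrac12(2\beta+r^2-\sigma^2)z^2,& \hat w&\simeq r-\sigma^2z+\sigma^2(3r-4\beta)z^2,\\
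\tau&\simeq1+z+\big((1+\sigma^2)\beta+\sigma^2\big)z^2.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{steady} and the definitions of $d$ and $w$,
\[
d^2=\frac{1-2\alpha\eta}{1-(\D\eta)^2},\qquad v=1+\gamma\eta-d,\qquad w=\alpha-d\,\D(d\,\D\eta).
\]
Insert $\alpha\eta\simeq r(z+\beta z^2)$, $\gamma\eta\simeq(1-r)(z+\beta z^2)$ and $\D\eta\simeq\sigma(z+2\beta z^2)$. This gives $d^2$, $d$ and $v$, then
\begin{equation}\label{dDeta}
d\,\D\eta\simeq\sigma\big(z+(2\beta-r)z^2\big),
\end{equation}
and then $\hat w$.

Next, Taylor's formula gives
\[
\frac{\ch(k(1+\eta))}{C}\simeq1+\sigma^2z+\sigma^2\big(\beta+\tfrac12\big)z^2,\qquad
\frac{\sh(k(1+\eta))}{C}\simeq\sigma\Big(1+z+\big(\beta+\tfrac12\sigma^2\big)z^2\Big).
\]
We use these in \eqref{Texact}. Since $T(ze_{-1})=aT1=0$ and $T(z^2e_{-1})\simeq\sigma z^2e_{-1}$, the case $j=-1$ reads
\[
\tau-\sigma^2\big(\beta+\tfrac12\big)z^2\simeq1+z+\big(\beta+\tfrac12\sigma^2\big)z^2.
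\]
This is the formula for $\tau$. The cases $j=1$ and $j=2$, multiplied by $a$ and $a^2$ respectively, give
\[
T(z+\sigma^2z^2)\simeq\sigma(z+z^2),\qquad T(z^2)\simeq\tah(2\kappa)z^2=\frac{2\sigma}{1+\sigma^2}z^2 .
\]
By \eqref{dDeta}, the coefficient of $z^2$ in $Tv=d\,\D\eta$ therefore yields
\[
1+\frac{2\beta+r^2-3\sigma^2}{1+\sigma^2}=2\beta-r,
\]
which is the stated equation for $\beta$.
\end{proof}

\subsection{Computation of the three entries}

\begin{proof}[Proof of Proposition~\ref{prop-entries}]
We first show that $M$ may be replaced by $P$. The operators $\Pi PQ$ and $QP\Pi$ vanish at $\vep=0$. So the second term of \eqref{M} and its $\mu$-derivative are $O(\vep^2)$, which is enough for $M_{1,0}$ and $M_{0,-1}$. At $\mu=0$ the operator $P$ preserves types. Hence $(QPQ)^{-1}QPe_{-1}$ is a multiple of $\vep e_{-2}$ up to $O(\vep^2)$, and $P_{1,-2}=O(\vep^2)$. It follows that $M_{1,-1}=P_{1,-1}+O(\vep^3)$.

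\smallskip
\emph{The entry $(1,-1)$.} At $\mu=0$, using $\gamma\sigma=\kappa(1-r)$ and $\alpha\sigma=\kappa r$, we have
\begin{equation}\label{Pe}
\frac1w(d\,\D-\gamma T)e_{-1}\simeq-\sigma g\,e_{-1},\qquad
Pe_{-1}\simeq\kappa r\,\D\big((\tau-dg)e_{-1}\big),\qquad g:=\frac{d-(1-r)\tau}{\hat w}.
\end{equation}
By Lemma~\ref{lem-leading},
\[
\hat w\,(\tau-dg)=\big(\hat w+(1-r)d\big)\tau-d^2\simeq n_1z+n_2z^2,
\]
where
\[
n_1=R-\sigma^2,\qquad 2n_2=2\beta(R-3\sigma^2)+r^3+r^2-2r+(5r-1)\sigma^2 .
\]
Inserting the value of $\beta$, we find
\[
2\sigma^2n_2=R^2+(2r^3-3r^2-6r-5)\sigma^2+(2r+5)\sigma^4,
\]
and so $2\sigma^2(rn_2+\sigma^2n_1)=U$. Division by $\hat w$ now gives
\begin{equation}\label{taudg}
\tau-dg\simeq\frac{n_1}{r}z+\frac{rn_2+\sigma^2n_1}{r^2}z^2=\frac{R-\sigma^2}{r}z+\frac{U}{2r^2\sigma^2}z^2 .
\end{equation}
Since $\D(z^2e_{-1})\simeq\kappa z^2e_{-1}=\kappa a^2e_1$, the first formula follows from \eqref{Pe}.

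\smallskip
\emph{The entry $(0,-1)$.} For every $\mu$ we have $\ang{e_0,\D f}=\mu\ang{e_0,f}$. Hence
\[
P_{0,-1}=\alpha\mu\,\Big\langle e_0,\ \frac{d-s}{w}(d\,\D-\gamma T-\mu s)e_{-1}-Te_{-1}\Big\rangle .
\]
By \eqref{Pe}, the $\mu$-derivative at $(s,\mu)=(s_*,0)$ is, up to $O(\vep^2)$, the coefficient of $z$ in $\tau-dg+s_*g$ multiplied by $\kappa ra$. To first order in $z$, $g$ equals $(r-z)/(r-\sigma^2z)$, so its coefficient of $z$ is $-(1-\sigma^2)/r$. Together with \eqref{taudg}, this gives
\[
\p_\mu P_{0,-1}=\kappa a\big(R-\sigma^2-(1-\nu_*)(1-\sigma^2)\big)+O(\vep^2)=\kappa aW+O(\vep^2).
\]

\smallskip
\emph{The entry $(1,0)$.} We have $\D1=\mu$, and $T1=\mu(1+\eta)+O(\mu^2)$ by \eqref{Texact} with $j=0$. Also $d-\gamma(1+\eta)-s_*=\nu_*-\gamma-v$ and $\alpha/w=r/\hat w$. Hence, at $(s,\mu)=(s_*,0)$,
\[
\p_\mu P\,e_0=\D\Big(\frac{rd}{\hat w}(\nu_*-\gamma-v)-\alpha\eta\Big).
\]
By Lemma~\ref{lem-leading}, the coefficient of $z$ inside the large parentheses is
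\[
(\nu_*-\gamma)\Big(\frac{\sigma^2}{r}-r\Big)-1-r=-\frac Vr .
\]
Thus $\p_\mu P_{1,0}=-\kappa aV/r+O(\vep^2)$.
\end{proof}

\section{Zeros of the determinant and proof of Theorem~\ref{thm-main}}

\begin{lemma}\label{lem-F}
We have
\begin{align}
F(s,0,0)&=-b^2(s-s_*)^2q(s),\label{F0}\\
F(s_*,\mu,\vep)&=b^2q_*\delta_*\big(\delta_*\mu^2+\cC_*\vep^2\big)+O\big((\mu^2+\vep^2)^2\big).\label{F1}
\end{align}
\end{lemma}

\begin{proof}
At $\vep=0$ the matrix $M$ is diagonal, with entries $p(-\mu s,\kappa-\mu)$, $p(\mu s,\mu)$ and $p(\mu s,\kappa+\mu)$. Lemma~\ref{lem-flat} therefore gives \eqref{F0}, and also
\[
F(s_*,\mu,0)=b^2q_*\delta_*^2\mu^2+O(\mu^3),\qquad N(s_*,0,0)=\diag(b\delta_*,q_*,0).
\]
Now take $s=s_*$ and $\mu=0$. All off-diagonal entries of $N$ are $O(\vep)$. The entries $N_{13}$, $N_{31}$, $N_{33}$ are even in $\vep$ by \eqref{shift}, hence are $O(\vep^2)$. Consequently,
\[
F(s_*,0,\vep)=b\delta_*\big(q_*N_{33}-N_{23}N_{32}\big)+O(\vep^3).
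\]
By \eqref{Nentries}, Proposition~\ref{prop-entries} and \eqref{index},
\[
q_*N_{33}-N_{23}N_{32}=-\frac{\kappa^2a^2}{r\sigma^2}\big(q_*U+2\sigma^2VW\big)+O(\vep^3)=b\,q_*\cC_*\vep^2+O(\vep^3).
\]
Since $F$ is analytic in $(\mu^2,\vep^2)$, this proves \eqref{F1}.
\end{proof}

We use the Weierstrass preparation theorem in the following form \cite[Section 6.1]{KP}. If $f(s,y)$ is real analytic and $f(\cdot,0)$ has a zero of order $n$ at $s_0$, then near $(s_0,0)$ the function $f$ is a nonvanishing real analytic function times a monic polynomial in $s$ of degree $n$, whose coefficients are real analytic in $y$. The factorization extends to complex $s$ near $s_0$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\emph{The four zeros.} The roots $1-\frac\gamma2\pm\frac12\sqrt{\gamma^2+4\alpha}$ of $q$ are real and distinct, and differ from $s_*$ because $q_*\ne0$. By \eqref{F0} and the implicit function theorem, they continue to real zeros $s_\pm$ of $F$, analytic in $(\mu^2,\vep^2)$. Near the double zero $s_*$, Weierstrass preparation gives
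\[
F=E\cdot\Big((s-\hat c)^2-\tfrac14\hat\Delta\Big),\qquad E(s_*,0,0)=-b^2q_*,
\]
where $\hat c-s_*$ and $\hat\Delta$ are real analytic in $(\mu^2,\vep^2)$ and vanish at the origin. Setting $s=s_*$ and using \eqref{F1}, we obtain
\[
\hat\Delta=4\delta_*\big(\delta_*\mu^2+\cC_*\vep^2\big)+O\big((\mu^2+\vep^2)^2\big).
\]
Recall that $\mu=k\xi$, where $k=\kappa+O(\vep^2)$ is even in $\vep$. The functions
\[
c_*=\frac k\kappa\,\hat c,\qquad \Delta=\frac{k^2}{\kappa^2}\,\hat\Delta,\qquad \widetilde X_2^\pm=\frac k\kappa\,s_\pm
\]
are thus real analytic in $(\vep^2,\xi^2)$ and satisfy \eqref{expansions}. Preparing $\Delta$ in the variable $\xi^2$, we get
\begin{equation}\label{sign}
\Delta=A\cdot\big(\xi^2-h(\vep^2)\big),\qquad A>0,\qquad h(\vep^2)=-\frac{\cC_*}{\delta_*\kappa^2}\vep^2+O(\vep^4).
\end{equation}

\emph{Multiplicities.} Take $\vep_0$ and $\xi_0$ small. Where $\xi\Delta\ne0$, the four numbers \eqref{eigs} are distinct and lie in $|\lambda|<\rho_0$. They are eigenvalues by Proposition~\ref{prop-F}, so they form the quadruple of Lemma~\ref{lem-count}. By \eqref{sign}, the set where $\xi\Delta\ne0$ is dense. Both unordered quadruples are continuous in $(\vep,\xi)$, so they agree everywhere, including at $\xi=0$.

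\emph{The alternatives.} By \eqref{eigs}, $\lambda_2^\pm$ always lie on $\ii\mR$. So do $\lambda_1^\pm$, unless $\xi\ne0$ and $\Delta<0$, in which case their real parts are opposite and nonzero. If $\cC_*>0$, then $h\le0$ for small $\vep$, and $\Delta\ge0$ by \eqref{sign}. If $\cC_*<0$, decrease $\vep_0$ so that $0<h(\vep^2)<\xi_0^2$ for $0<|\vep|\le\vep_0$, and put $\xi_*(\vep)=\sqrt{h(\vep^2)}$. By \eqref{sign}, $\Delta$ has the sign of $|\xi|-\xi_*(\vep)$, and $\xi_*$ has the stated expansion.
\end{proof}

\appendix

\section{Analytic dependence and existence of the waves}\label{app-waves}

We recall the standard arguments behind the setting of the theorem.

\subsection{Analyticity}
The substitution $y=-1+(1+\eta)Y$ carries \eqref{ext} to the strip $\Sigma=\mathbb T\times(0,1)$. The three left-hand sides of \eqref{ext} then define a bounded operator
\[
H^2(\Sigma)\to L^2(\Sigma)\times H^{3/2}\times H^{1/2},\quad\text{and also}\quad
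C^{3,\frac12}(\overline\Sigma)\to C^{1,\frac12}(\overline\Sigma)\times C^{3,\frac12}\times C^{2,\frac12}.
\]
It depends analytically on $(k,\mu,\eta)\in\mR^2\times C^{3,\frac12}$ near $(\kappa,0,0)$. At that point it is the mixed Dirichlet--Neumann problem for $\kappa^2\p_x^2+\p_Y^2$, an isomorphism in both settings. By a Neumann series, the transformed extension operator $f\mapsto\widetilde\Phi$ is analytic in the parameters. Hence so is
\[
T:H^{3/2}\to H^1,\qquad Tf=\int_0^1\big((1+\eta)\D\widetilde\Phi+\ii kY\eta_x\p_Y\widetilde\Phi\big)\,dY.
\]
Likewise, $v,Z,d\in C^{2,\frac12}$ and $w\in C^{1,\frac12}$ are analytic functions of $(k,\eta,\varphi)\in\mR\times(C^{3,\frac12})^2$.

\subsection{Existence}
The equations \eqref{steady} say that the analytic map
\[
(k,\eta,\varphi)\mapsto\Big(Z+kd\,\eta_x,\ \tfrac12(d^2+Z^2-1)+\alpha\eta\Big)
\]
vanishes. We regard it as a map from a neighborhood of $(\kappa,0,0)$ in $\mR\times C^{3,\frac12}_{\rm even}\times C^{3,\frac12}_{\rm odd}$ to $C^{2,\frac12}_{\rm odd}\times C^{2,\frac12}_{\rm even}$. Its linearization at the trivial solution $(k,0,0)$ is
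\[
(\eta,\varphi)\mapsto\big(k\eta_x+G_0[0]\varphi,\ (\alpha+\gamma)\eta-k\varphi_x\big).
\]
Replacing $\eta$ by its mean in the second component is a compact change and produces an isomorphism. So the linearization is Fredholm of index zero. It is injective on constant $\eta$, and on the $j$th harmonic, $j\ge1$, it is a $2\times2$ matrix with determinant $p(0,jk)$. By \eqref{nonres}, its kernel at $k=\kappa$ is spanned by $(S\cos x,C\sin x)$. The zero of $p(0,k)$ at $k=\kappa$ is simple, which is the transversality condition.

Under these hypotheses, the analytic Crandall--Rabinowitz theorem \cite[Theorem 8.3.1]{BT} states that the nontrivial solutions near $(\kappa,0,0)$ lie on a single analytic curve, whose $(\eta,\varphi)$ component is tangent to the kernel. We parametrize the curve so that the coefficient of $\cos x$ in $\eta_\vep$ is $\vep S$. Translation by $\pi$ preserves the equations and the parities, and reverses this coefficient. Uniqueness then gives the symmetries in \eqref{branch}, and in particular $k_\vep=\kappa+O(\vep^2)$.

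\section{Comparison with the constants of Fan and Sun}\label{app-index}

This appendix only matches notation and is not part of the proof. The amplitude in \cite{FS} agrees with ours up to $O(\vep^3)$, which affects none of the expansions in Theorem~\ref{thm-main}. There $\nu_*=\Omega'(\kappa)$ and $\delta_*=-\frac12\Omega''(\kappa)$, where $\Omega(m)$ is the root of $p(m-\Omega,m)=0$ with $\Omega(\kappa)=\kappa$. By Lemma~\ref{lem-flat}, these are the numbers in \eqref{constants}.

The index is defined in \cite{FS} as
\begin{equation}\label{FSindex}
\frac{2\kappa k_2}{c\p_c\kappa}-2\mathfrak b_2\Lambda_0-\frac{\mathfrak m_{13}\mathfrak m_{42}}{q_*},
\end{equation}
with explicit constants. After substituting $\alpha=\kappa r/\sigma$ and $\gamma=\kappa(1-r)/\sigma$, as in \cite[Section 6.1]{FS}, these constants read
\begin{align*}
k_2&=\frac{\kappa^3C^2B}{8\sigma^2(1-\theta)},& \mathfrak b_2&=\frac{\kappa^2C^2}{4}(r-1)(R-\sigma^2),& \mathfrak m_{13}&=-\frac{\kappa V}{r(1+r)},\\
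c\p_c\kappa&=-\frac{\kappa(1+r)}{1-\theta},& \Lambda_0&=\frac{\kappa(r^2-\sigma^2)}{r(1+r)},& \mathfrak m_{42}&=-\frac{\kappa^2C^2W}{2},
\end{align*}
where $B=R^2-(2r^4-2r^3+3r^2+4r+5)\sigma^2+(4r^2+2r+7)\sigma^4-2\sigma^6$. Comparing powers of $\sigma^2$ gives
\[
rB+2\sigma^2(r-1)(r^2-\sigma^2)(R-\sigma^2)=U.
\]
Hence \eqref{FSindex} equals \eqref{index}.

\end{document}
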